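\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[A direct proof of global \(W^{2,p}\) regularity]{A Direct Proof of Global \(W^{2,p}\) Regularity in Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chen, Li and Wang: if two bounded convex domains carry positive densities that are continuous up to the boundary, then the potentials of the quadratic optimal transport between them are globally \(W^{2,p}\) for all finite \(p\). The new ingredient is a differential inequality which bounds the width of a section from below in terms of the deficit in the Collins--Tong monotonicity formula. It replaces the blow-up analysis, the dimension reduction and the rigidity theorem of the original proof. From the theory of the Monge--Amp\`ere equation, only Caffarelli's interior results are used.
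\end{abstract}

\maketitle

\section{Introduction}

Consider two bounded open convex sets \(\Omega,\Omega^*\subset\mathbb R^n\), with densities satisfying
\begin{equation}\label{data}
 f\in C(\overline\Omega),\qquad g\in C(\overline{\Omega^*}),\qquad
 0<\lambda\le f,g\le\Lambda,\qquad \int_\Omega f=\int_{\Omega^*}g.
\end{equation}
Brenier's theorem \cite{Brenier} provides a convex function \(u\) on \(\Omega\) which, together with its Legendre transform \(v(y)=\sup_{x\in\Omega}\{x\cdot y-u(x)\}\), satisfies
\begin{equation}\label{push}
 (Du)_\#(f\dd x)=g\dd y,\qquad (Dv)_\#(g\dd y)=f\dd x.
\end{equation}

Caffarelli showed that \(u\) is in \(W^{2,p}_{\rm loc}(\Omega)\) for all finite \(p\) \cite{CafW2p,CafMaps}, and in \(C^{1,\alpha}(\overline\Omega)\) for some \(\alpha>0\) \cite{CafBdry}; the books \cite{Figalli,Gutierrez} give an account of the interior theory. Second derivatives were first controlled up to the boundary on smooth uniformly convex domains, by Delano\"e \cite{Delanoe}, Caffarelli \cite{CafBdryII} and Urbas \cite{Urbas}. Chen--Liu--Wang \cite{ChenLiuWang} obtained the global \(W^{2,p}\) estimate under \eqref{data} for convex domains of class \(C^{1,1}\).

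Without smoothness of the boundary, the estimate is due to Savin--Yu \cite{SavinYu} for constant densities in the plane, and to Collins--Tong \cite{CollinsTong} for Dini continuous densities in every dimension. The tool introduced in \cite{CollinsTong} is a monotonicity formula, related to one of Yuan \cite{Yuan}, which forces blow-up limits to be homogeneous. The exponent \(p=\infty\) cannot be reached in general; see \cite{CollinsTong,CFT}. Chen--Li--Wang \cite{ChenLiWang} removed the Dini condition and so arrived at the following result, which we prove here in a new way.

\begin{theorem}[{\cite[Theorem~1.1]{ChenLiWang}}]\label{main}
Under \eqref{data} and \eqref{push}, one has \(u\in W^{2,p}(\overline\Omega)\) and \(v\in W^{2,p}(\overline{\Omega^*})\) for all \(1<p<\infty\). More precisely,
\[
 \|D^2u\|_{L^p(\Omega)}+\|D^2v\|_{L^p(\Omega^*)}\le C,
\]
where \(C\) depends only on \(n,p,\lambda,\Lambda\), the inner radii and diameters of the domains, and the moduli of continuity of \(f\) and \(g\).
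\end{theorem}

The difficulty is to show that a section of height \(h\) has eccentricity \(O(h^{-\varepsilon})\) for every \(\varepsilon>0\), uniformly up to the boundary. In \cite{ChenLiWang} this is done by contradiction. One blows up along scales where the monotone quantity is almost constant, analyzes limits whose source measure may collapse onto a subspace, proves a rigidity theorem for the resulting weighted problems of infinite mass, and counts the remaining scales. We estimate the sections directly, and never leave the given transport problem.

Place the origin at a point of the graph of \(Du\), and let \(S_h,S_h^*\) be the sections of \(u,v\) of height \(h\) at that point. Write \(\Psi=x\cdot Du\). There are four steps.

\begin{itemize}[leftmargin=2.2em]
\item[(i)] \emph{Duality of sections.}
An elementary convexity argument gives \(|x\cdot y|\le Ch\) on \(S_h\times S_h^*\). Hence \(|S_h|\le Ch^{n/2}\), and a lower bound for the widths of \(S_h\) yields an upper bound for the diameter of \(S_h^*\).

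\item[(ii)] \emph{The deficit in the monotonicity formula.}
Contracting each domain into itself, we find that \(W(h)=\int_\Omega(h-\Psi)_+f\) satisfies
\[
 \frac{hW'}{W}\le\frac{n+2}2+o(1)-\frac{q(h)}4\qquad(h\to0),
\]
with an explicit deficit \(q\ge0\). By the volume bound in (i), the mean of \(q\) over \((h,1)\) with respect to \(\dd s/s\) tends to zero with \(h\).

\item[(iii)] \emph{The width of sections.}
For a unit vector \(e\), the same contraction applied to the moment \(V(h)=\int_\Omega(h-\Psi)_+|x\cdot e|\) gives
\[
 \frac{hV'}{V}\le\frac{n+3}2+C\sqrt{q(h)}.
\]
After integration, this says that \(S_h\) has width at least \(h^{1/2+o(1)}\) in every direction.

\item[(iv)] \emph{Conclusion.}
By (i) and (iii) the sections are round up to a factor \(h^{-o(1)}\). The interior \(W^{2,p}\) estimates can then be summed over a covering of \(\Omega\).
\end{itemize}

Step (iii) is the new one. Controlling the drift of rescalings by the square root of a deficit is a familiar idea in the study of tangent cones, see for instance \cite{Simon}; the point here is that the moment \(V\) does so in an affine invariant way, with a boundary contribution of the right sign. Step (ii) is an integrated form of the Collins--Tong formula, and the deficit is the square that appears in \cite[Proposition~3.1]{CollinsTong}. Our derivation avoids approximation by smooth problems. The observation that the density errors need only be small on average is due to Chen--Li--Wang \cite{ChenLiWang}. The facts in (i) are in substance part of Caffarelli's boundary theory \cite{CafBdry,CafBdryII}, and we reprove them without centered sections. Step (iv) follows Savin \cite{Savin}.

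As no compactness is involved, the bound for the sections is explicit. For Dini continuous densities, for example, it gives \(Du\) the modulus of continuity \(Cr\exp(C\sqrt{\log(1/r)})\); see Remark~\ref{dini}.

Section~\ref{secprelim} lists the results that we quote and carries out step (i). Steps (ii), (iii) and (iv) occupy Sections~\ref{secdeficit}, \ref{secwidth} and \ref{secglobal}, respectively.

\section{Preliminaries}\label{secprelim}

Dilating both domains by a common factor, we may assume that their diameters are less than \(1\). Fix \(\rho>0\) such that each of them contains a ball of radius \(\rho\). Unless otherwise stated, positive constants \(c,C,C_0,C_1\) depend only on \(n,\lambda,\Lambda,\rho\). Let \(\omega(t)\) be the least number such that
\[
 f(x)\le(1+\omega(t))f(x'),\qquad g(y)\le(1+\omega(t))g(y')
 \qquad\text{whenever }|x-x'|,\ |y-y'|\le t.
\]
By \eqref{data}, \(\omega\) is bounded and nondecreasing, and \(\omega(t)\to0\) as \(t\to0\). The hypotheses are symmetric in \((\Omega,f,u)\) and \((\Omega^*,g,v)\), so every statement proved for one triple also holds for the other.

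The proof relies on four classical results.

\begin{proposition}\label{classical}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item \textup{(Caffarelli \cite{CafMaps}; see also \cite[Section~4.6]{Figalli}.)} We have \(u\in C^1(\Omega)\) and \(v\in C^1(\Omega^*)\). The map \(Du:\Omega\to\Omega^*\) is a homeomorphism with inverse \(Dv\), and \(\det D^2u=f/g(Du)\) in \(\Omega\) in the Alexandrov sense.

\item \textup{(Caffarelli \cite{CafW2p}; see also \cite[Section~6.4]{Gutierrez}.)} For \(1<p<\infty\) there is \(\delta_p=\delta_p(n)>0\) with the following property. Let \(Z\) be open and convex with \(B_1\subset Z\subset B_n\). Let \(U\in C(\overline Z)\) be a convex Alexandrov solution of \(\det D^2U=G\) in \(Z\), with \(U=0\) on \(\partial Z\), where \(G\) is continuous and \(|G-1|\le\delta_p\). Then
\[
 \|U\|_{W^{2,p}(\{U<\frac12\min U\})}\le C(n,p).
\]

\item \textup{(Alexandrov; see \cite[Theorem~14.25]{Villani}.)} The gradient of a \(C^1\) convex function is differentiable almost everywhere, with symmetric nonnegative derivative.

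\item \textup{(John \cite{John}.)} For every nonempty bounded open convex set \(K\subset\mathbb R^n\) there are a point \(b\) and an invertible matrix \(A\) such that \(b+AB_1\subset K\subset b+nAB_1\).
\end{enumerate}
\end{proposition}

With \(K\) and \(b\) as in (iv) and \(0<\delta<1\), put \(K^\delta=\delta b+(1-\delta)K\). Then \(K^\delta\subset K\) and \(|K\setminus K^\delta|\le n\delta|K|\).

\begin{lemma}\label{affine}
Every affine function \(\ell\) satisfies
\begin{equation}\label{supmean}
 |K|\,\sup_K|\ell|\le C(n)\int_K|\ell|.
\end{equation}
If \(\ell\ge0\) on \(K\), then also
\begin{equation}\label{harnack}
 \sup_K\ell\le\frac{n+1}{\delta}\,\inf_{K^\delta}\ell.
\end{equation}
\end{lemma}

\begin{proof}
By affine invariance we may take \(b=0\) and \(B_1\subset K\subset B_n\). The first inequality holds because \(\sup_{B_n}|\ell|\) and \(\int_{B_1}|\ell|\) are norms on the same finite-dimensional space. If \(\ell\ge0\) on \(K\), then \(|D\ell|\le\ell(0)\). Thus \(\ell\le(n+1)\ell(0)\) on \(K\), while \(\ell\ge\delta\ell(0)\) on \(K^\delta\).
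\end{proof}

Choose a base point \(x_0\in\Omega\) and let \(y_0=Du(x_0)\). Only interior base points are needed, and no constant will depend on the choice. Translating the two domains and subtracting affine functions from the potentials, we arrange that \(x_0=y_0=0\) and \(u(0)=v(0)=0\). Then \(u,v\ge0\), and
\begin{equation}\label{young}
 x\cdot y\le u(x)+v(y)\quad\text{on }\Omega\times\Omega^*,
 \qquad\text{with equality if }y=Du(x).
\end{equation}
Set \(\Psi(x)=x\cdot Du(x)\) and \(\Psi^*(y)=y\cdot Dv(y)\). For \(h>0\), the sections and the extrinsic balls are
\begin{align*}
 S_h&=\{x\in\Omega:u(x)<h\},& D_h&=\{x\in\Omega:\Psi(x)<h\},\\
 S_h^*&=\{y\in\Omega^*:v(y)<h\},& D_h^*&=\{y\in\Omega^*:\Psi^*(y)<h\}.
\end{align*}
The sections are open and convex. Since \(\Psi^*\circ Du=\Psi\), we have \(D_h^*=Du(D_h)\). Convexity of \(u\) along rays gives
\begin{equation}\label{rays}
 0\le\Psi(x/2)\le u(x)\le\Psi(x),\qquad \Psi(tx)\le t\Psi(x)\quad(0\le t\le1).
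\end{equation}
Consequently, as in \cite[Proposition~2.6]{CollinsTong},
\begin{equation}\label{inclusions}
 \tfrac12S_h\subset D_h\subset S_h,\qquad \tfrac14S_h\subset D_{h/2}.
\end{equation}
We measure the width of \(S_h\) in the direction of a unit vector \(e\) by
\[
 w_h(e)=\sup_{x\in S_h}|x\cdot e|.
\]
Both domains lie in \(B_1\), so \(u\le\Psi<1\). In particular \(S_1=\Omega\) and \(w_1(e)\ge\rho\).

The next lemma expresses the duality between the two families of sections.

\begin{lemma}\label{duality}
For every \(h>0\),
\begin{equation}\label{pairing}
 |x\cdot y|\le C_0h\qquad\text{for all }x\in S_h,\ y\in S_h^*.
\end{equation}
Moreover,
\begin{equation}\label{volume}
 |S_h|\le Ch^{n/2}
\end{equation}
and
\begin{equation}\label{polar}
 \sup_{y\in S_h^*}|y|\le\frac{C_0h}{\inf_{|e|=1}w_h(e)}.
\end{equation}
\end{lemma}

\begin{proof}
Let \(m=\int_{D_h}f=\int_{D_h^*}g>0\). By \eqref{inclusions},
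\begin{equation}\label{comparable}
 m/\Lambda\le|S_h|,\,|S_h^*|\le2^nm/\lambda.
\end{equation}
Take \(\delta=\lambda/(3n2^n\Lambda)\). Then the \(f\)-mass of \(S_h\setminus(S_h)^\delta\) and the \(g\)-mass of \(S_h^*\setminus(S_h^*)^\delta\) are each at most \(m/3\). By \eqref{push}, some \(\bar x\in D_h\) therefore satisfies both
\[
 \bar x\in(S_h)^\delta\qquad\text{and}\qquad\bar y:=Du(\bar x)\in(S_h^*)^\delta.
\]
The function \(P(x,y)=2h-x\cdot y\) is affine in each variable, and is positive on \(S_h\times S_h^*\) by \eqref{young}. We apply \eqref{harnack} once in each variable. With \(N=(n+1)/\delta\), this gives
\[
 0<P(x,y)\le NP(\bar x,y)\le N^2P(\bar x,\bar y)\le2N^2h
 \qquad\text{on }S_h\times S_h^*,
\]
where the last inequality holds because \(\bar x\cdot\bar y=\Psi(\bar x)\ge0\). This proves \eqref{pairing} with \(C_0=2N^2\). Taking the supremum over \(x\) yields \eqref{polar}.

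Next, let \(b+AB_1\subset S_h\) and \(b_*+A_*B_1\subset S_h^*\) be the ellipsoids of Proposition~\ref{classical}(iv). For \(\xi,\zeta\in B_1\), the vector \(A\xi\) is a difference of two points of \(S_h\), and \(A_*\zeta\) is a difference of two points of \(S_h^*\). Hence \(|A\xi\cdot A_*\zeta|\le4C_0h\), that is, \(\|A^tA_*\|\le4C_0h\). Therefore
\[
 |S_h|\,|S_h^*|\le C|\det(A^tA_*)|\le Ch^n,
\]
and \eqref{volume} follows from \eqref{comparable}.
\end{proof}

To use the continuity of the densities, we need the sections to shrink uniformly. We obtain this by comparing \(u\) with \(\Psi\), in the spirit of the work of Forzani--Maldonado \cite{FM} on the engulfing property.

\begin{lemma}\label{shrink}
There is \(\sigma\in(0,1)\), depending only on \(n,\lambda,\Lambda\), such that \(\diam S_h\) and \(\diam S_h^*\) are at most \(C_1h^\sigma\) for \(0<h\le1\).
\end{lemma}

\begin{proof}
Since \(D_h\subset S_h\) and \(Du(D_h)\subset S_h^*\), inequality \eqref{pairing} at an arbitrary base point \(z\in\Omega\) implies
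\[
 \bigl|(x_1-z)\cdot(Du(x_2)-Du(z))\bigr|
 \le C_0\sum_{i=1}^2(x_i-z)\cdot(Du(x_i)-Du(z))
 \qquad(x_1,x_2\in\Omega).
\]
Given \(x\in\Omega\), take \(x_1=0\), \(x_2=x\) and \(z=tx\), where \(t=2C_0/(2C_0+1)\). In terms of the nonnegative numbers \(\alpha=x\cdot Du(tx)\) and \(\beta=\Psi(x)-\alpha\), the inequality reads
\[
 t\beta\le C_0t\alpha+C_0(1-t)\beta=C_0t\alpha+\tfrac12t\beta.
\]
Thus \(\Psi(x)=\alpha+\beta\le(2C_0+1)\alpha\). By convexity, \(u(x)\ge u(tx)+(1-t)\alpha\ge\alpha/(2C_0+1)\). It follows that \(u\ge\sigma\Psi\) with \(\sigma=(2C_0+1)^{-2}\).

By symmetry \(v\ge\sigma\Psi^*\), so the equality case of \eqref{young} gives
\[
 u=\Psi-v\circ Du\le(1-\sigma)\,x\cdot Du.
\]
Hence \(s\mapsto s^{-1/(1-\sigma)}u(sx)\) is nondecreasing on \((0,1]\). As \(u<1\), we conclude that \(h^{1-\sigma}\Omega\subset S_h\), and so \(w_h(e)\ge\rho h^{1-\sigma}\). Now \eqref{polar} gives the bound for \(S_h^*\), and symmetry gives the bound for \(S_h\).
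\end{proof}

Put \(\vartheta(h)=\omega(C_1h^\sigma)\). This function is bounded and tends to zero with \(h\). For \(0<h\le1\), Lemma~\ref{shrink} shows that
\begin{equation}\label{osc}
 \sup_{D_h}f\le(1+\vartheta(h))\inf_{D_h}f,\qquad
 \sup_{D_h^*}g\le(1+\vartheta(h))\inf_{D_h^*}g.
\end{equation}

\section{The deficit in the monotonicity formula}\label{secdeficit}

By \eqref{data} and \eqref{push}, the homeomorphisms \(Du\) and \(Dv\) preserve null sets. So for almost every \(x\in\Omega\), Proposition~\ref{classical}(iii) applies both to \(Du\) at \(x\) and to \(Dv\) at \(y=Du(x)\). At such a point the chain rule shows that \(H=D^2u(x)\) is positive definite and that \(D^2v(y)=H^{-1}\). From now on, \(y\) and \(H\) have this meaning in all integrals over subsets of \(\Omega\). Define
\begin{equation}\label{square}
 Q=\bigl|H^{1/2}x-H^{-1/2}y\bigr|^2=x\cdot Hx+y\cdot H^{-1}y-2\Psi.
\end{equation}

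Both of our differential inequalities come from the following substitute for integration by parts.

\begin{lemma}\label{contraction}
Let \(\phi\ge0\) be continuous on \(\mathbb R^n\) and positively homogeneous of degree \(k\ge0\). Then, for every \(h>0\),
\[
 \int_{D_h}(\Psi+x\cdot Hx)\,\phi\dd x\le(n+k)\int_{D_h}(h-\Psi)\,\phi\dd x.
\]
\end{lemma}

\begin{proof}
Let \(J\) be the integral on the right, and let \(0<t<1\). By convexity of \(\Omega\) and \eqref{rays}, we have \(tD_h\subset D_h\). Hence
\[
 \int_{D_h}(h-\Psi(tx))\,\phi(x)\dd x
 =t^{-n-k}\int_{tD_h}(h-\Psi)\,\phi\dd x\le t^{-n-k}J.
\]
Subtracting \(J\) and dividing by \(1-t\), we get
\[
 \int_{D_h}\frac{\Psi(x)-\Psi(tx)}{1-t}\,\phi(x)\dd x\le\frac{t^{-n-k}-1}{1-t}\,J.
\]
The difference quotient on the left is nonnegative. As \(t\uparrow1\), it converges almost everywhere to \(x\cdot D\Psi=\Psi+x\cdot Hx\). Fatou's lemma completes the proof.
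\end{proof}

For \(0<h\le1\), define the weighted mass and the deficit by
\[
 W(h)=\int_{D_h}(h-\Psi)f\dd x,\qquad
 q(h)=\frac1{W(h)}\int_{D_h}Qf\dd x.
\]
By \eqref{inclusions}, \(h-\Psi\ge h/2\) on \(\frac14S_h\), and thus
\begin{equation}\label{Wsize}
 ch|S_h|\le W(h)\le Ch|S_h|.
\end{equation}

\begin{proposition}\label{deficit}
For \(0<h\le1\),
\[
 \int_h^1q(s)\frac{\dd s}s\le C+2n\int_h^1\vartheta(s)\frac{\dd s}s.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{contraction} with \(\phi=1\) has nonnegative integrands on both sides. By \eqref{osc}, we may therefore insert the density at the cost of a factor \(1+\vartheta(h)\):
\[
 \int_{D_h}(\Psi+x\cdot Hx)f\dd x\le n(1+\vartheta(h))W(h).
\]
The same inequality holds for \(v\) and \(g\) on \(D_h^*\). Pulled back by \eqref{push}, it becomes
\[
 \int_{D_h}(\Psi+y\cdot H^{-1}y)f\dd x\le n(1+\vartheta(h))W(h).
\]
Adding the two and using \eqref{square}, we obtain
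\begin{equation}\label{sum}
 4\int_{D_h}\Psi f\dd x+q(h)W(h)\le2n(1+\vartheta(h))W(h).
\end{equation}
By Fubini's theorem, \(W(h)=\int_0^h\bigl(\int_{D_s}f\bigr)\dd s\). So \(W\) is Lipschitz, and for almost every \(h\) we have \(W'(h)=\int_{D_h}f\) and \(\int_{D_h}\Psi f=hW'(h)-W(h)\). Thus \eqref{sum} says that
\[
 \frac{hW'(h)}{W(h)}\le\frac{n+2}2+\frac n2\vartheta(h)-\frac14q(h).
\]
Integration from \(h\) to \(1\) with respect to \(\dd s/s\) gives
\[
 \frac14\int_h^1q(s)\frac{\dd s}s
 \le\log\frac{W(h)}{h^{(n+2)/2}\,W(1)}+\frac n2\int_h^1\vartheta(s)\frac{\dd s}s.
\]
Finally, \eqref{Wsize}, \eqref{volume} and \(S_1=\Omega\) show that \(W(h)\le Ch^{(n+2)/2}\) and \(W(1)\ge c\).
\end{proof}

\section{The width of sections}\label{secwidth}

We come to the main estimate. For \(0<h\le1\), set
\[
 \Theta(h)=\Bigl(\log\frac1h\Bigr)^{1/2}\Bigl(1+\int_h^1\vartheta(s)\frac{\dd s}s\Bigr)^{1/2}.
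\]
This function does not depend on the base point. Since \(\vartheta\) is bounded and \(\vartheta(s)\to0\) as \(s\to0\),
\begin{equation}\label{sublog}
 \Theta(h)=o\Bigl(\log\frac1h\Bigr)\qquad\text{as }h\to0.
\end{equation}

\begin{proposition}\label{width}
For every unit vector \(e\) and every \(0<h\le1\),
\[
 w_h(e)\ge ch^{1/2}\exp(-C\Theta(h)).
\]
\end{proposition}

\begin{proof}
Consider the moment
\[
 V(h)=\int_{D_h}(h-\Psi)\,|x\cdot e|\dd x.
\]
By \eqref{inclusions}, \(V(h)\ge\frac h2\int_{\frac14S_h}|x\cdot e|=\frac h2\,4^{-n-1}\int_{S_h}|x\cdot e|\). Together with \eqref{supmean} and \(D_h\subset S_h\), this gives
\begin{equation}\label{Vsize}
 ch|S_h|\,w_h(e)\le V(h)\le h|S_h|\,w_h(e).
\end{equation}
Like \(W\), the function \(V\) is Lipschitz, and \(\int_{D_h}\Psi\,|x\cdot e|=hV'(h)-V(h)\) for almost every \(h\).

Almost everywhere in \(\Omega\) we have
\begin{equation}\label{pointwise}
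 \Psi-x\cdot Hx=H^{1/2}x\cdot\bigl(H^{-1/2}y-H^{1/2}x\bigr)\le\sqrt{\Psi Q}.
\end{equation}
Indeed, there is nothing to prove unless \(|H^{1/2}x|^2<\Psi\), and in that case the Cauchy--Schwarz inequality applies. Hence \(2\Psi\le\Psi+x\cdot Hx+\sqrt{hQ}\) in \(D_h\). We multiply by \(|x\cdot e|\), integrate, and use Lemma~\ref{contraction} with \(\phi=|x\cdot e|\) and \(k=1\). The result is
\begin{equation}\label{moment}
 2\bigl(hV'(h)-V(h)\bigr)\le(n+1)V(h)+\sqrt h\,w_h(e)\int_{D_h}\sqrt Q\dd x.
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{Wsize},
\[
 \int_{D_h}\sqrt Q\dd x\le|S_h|^{1/2}\bigl(\lambda^{-1}q(h)W(h)\bigr)^{1/2}\le C|S_h|\sqrt{h\,q(h)}.
\]
In view of \eqref{Vsize}, the last term of \eqref{moment} is therefore at most \(C\sqrt{q(h)}\,V(h)\). We have shown that
\[
 \frac{hV'(h)}{V(h)}\le\frac{n+3}2+C\sqrt{q(h)}\qquad\text{for almost every }h\in(0,1).
\]
Integrating, and using Proposition~\ref{deficit}, we find
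\[
 \log\frac{h^{(n+3)/2}\,V(1)}{V(h)}
 \le C\int_h^1\sqrt{q(s)}\,\frac{\dd s}s
 \le C\Bigl(\log\frac1h\Bigr)^{1/2}\Bigl(\int_h^1q(s)\frac{\dd s}s\Bigr)^{1/2}
 \le C\Theta(h).
\]
By \eqref{Vsize} and \eqref{volume}, \(V(1)\ge c\) and \(V(h)\le Ch^{(n+2)/2}w_h(e)\). The proposition follows.
\end{proof}

\section{Global \texorpdfstring{$W^{2,p}$}{W2p} estimates}\label{secglobal}

By duality, the width estimate determines the shape of the sections.

\begin{proposition}\label{shape}
For \(0<\varepsilon<1/2\) there is \(C_\varepsilon\ge1\), depending only on \(\varepsilon,n,\lambda,\Lambda,\rho,\omega\), such that at every base point
\begin{equation}\label{round}
 \Omega\cap B_{C_\varepsilon^{-1}h^{1/2+\varepsilon}}\subset S_h\subset B_{C_\varepsilon h^{1/2-\varepsilon}}
 \qquad(0<h\le1).
\end{equation}
Moreover,
\begin{equation}\label{holder}
 |Du(x)-Du(x')|\le C_\varepsilon^2\,|x-x'|^{\frac{1-2\varepsilon}{1+2\varepsilon}}\qquad(x,x'\in\Omega).
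\end{equation}
\end{proposition}

\begin{proof}
Proposition~\ref{width} and \eqref{polar} bound the radius of \(S_h^*\), and by symmetry that of \(S_h\). With \eqref{sublog}, we get
\begin{equation}\label{outer}
 S_h\cup S_h^*\subset B_{Ch^{1/2}\exp(C\Theta(h))}\subset B_{C_\varepsilon h^{1/2-\varepsilon}}.
\end{equation}
Let \(x\in\Omega\). Then \(Du(x)\in D_h^*\subset S_h^*\) whenever \(\Psi(x)<h\le1\). Letting \(h\downarrow\Psi(x)\), and then using \(\Psi(x)\le|x|\,|Du(x)|\), we obtain
\[
 |Du(x)|\le C_\varepsilon\Psi(x)^{1/2-\varepsilon},\qquad
 \Psi(x)^{1/2+\varepsilon}\le C_\varepsilon|x|.
\]
Since \(u\le\Psi\), the second inequality gives the first inclusion in \eqref{round}. The two inequalities together give \eqref{holder} when \(x'\) is the base point, which is arbitrary.
\end{proof}

It remains to sum the interior estimates, as in \cite{Savin}.

\begin{proof}[Proof of Theorem~\ref{main}]
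By symmetry we need only treat \(u\). In this proof \(C\) may also depend on \(p\) and \(\omega\). Fix \(\varepsilon=1/(16(2p+n))\). By \eqref{holder}, the function \(F=f/g(Du)\) is uniformly continuous in \(\Omega\), and \(\lambda/\Lambda\le F\le\Lambda/\lambda\). Write \(d(x)=\dist(x,\partial\Omega)<1\).

\smallskip
\noindent\emph{Step 1: an estimate on small balls.}
For a base point \(x_0\in\Omega\) and a constant \(\tau\in(0,1)\), set
\[
 h=\tau\,d(x_0)^4,\qquad R=C_\varepsilon h^{1/2-\varepsilon},\qquad
 r=r(x_0)=C_\varepsilon^{-1}(h/2)^{1/2+\varepsilon}.
\]
Then \(r\le R\le C_\varepsilon\tau^{1/4}d(x_0)\). We can thus fix \(\tau\), independently of \(x_0\), so that \(R\le d(x_0)/2\) and \(|F/F(x_0)-1|\le\delta_p\) in \(B_R(x_0)\). In the normalization of Section~\ref{secprelim}, \eqref{round} gives
\[
 B_r\subset S_{h/2}\subset S_h\subset B_R\Subset\Omega.
\]
In particular \(u=h\) on \(\partial S_h\). Choose \(b\) and \(A\) with \(b+AB_1\subset S_h\subset b+nAB_1\). The singular values of \(A\) lie in \([r/n,R]\). On \(Z=A^{-1}(S_h-b)\), define
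\[
 U(z)=\frac{u(b+Az)-h}{\kappa},\qquad \kappa=\bigl(F(x_0)\,|\det A|^2\bigr)^{1/n}\le CR^2.
\]
Then \(U=0\) on \(\partial Z\) and \(\det D^2U(z)=F(b+Az)/F(x_0)\), so Proposition~\ref{classical}(ii) applies. The set \(\{U<\frac12\min U\}\) corresponds to \(S_{h/2}\), and \(D^2u=\kappa A^{-t}D^2U\,A^{-1}\) at corresponding points. Therefore \(u\in W^{2,p}(B_r(x_0))\), and
\begin{equation}\label{ball}
 \int_{B_r(x_0)}|D^2u|^p\dd x\le C\Bigl(\frac Rr\Bigr)^{2p}|\det A|
 \le C\Bigl(\frac Rr\Bigr)^{2p+n}r^n\le C\,d(x_0)^{-1/2}\,r^n.
\end{equation}
The last inequality follows from \(R/r\le C\,d(x_0)^{-8\varepsilon}\) and the choice of \(\varepsilon\).

\smallskip
\noindent\emph{Step 2: covering.}
Vitali's lemma provides countably many points \(x_i\in\Omega\), with radii \(r_i=r(x_i)\), such that the balls \(B_{r_i}(x_i)\) cover \(\Omega\) and the balls \(B_{r_i/5}(x_i)\subset\Omega\) are disjoint. On \(B_{r_i/5}(x_i)\) we have \(d\le2d(x_i)\). Summing \eqref{ball}, we get
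\[
 \int_\Omega|D^2u|^p\dd x\le C\sum_id(x_i)^{-1/2}r_i^n\le C\int_\Omega d(x)^{-1/2}\dd x.
\]
To bound the last integral, let \(B_\rho(z)\subset\Omega\) and \(0<t<\rho\). By convexity, \(d\ge t\) on \(z+(1-t/\rho)(\Omega-z)\). Hence \(|\{x\in\Omega:d(x)<t\}|\le nt|\Omega|/\rho\), and so \(\int_\Omega d^{-1/2}\le C\). Since \(u\) and \(Du\) are bounded, the theorem is proved.
\end{proof}

\begin{remark}\label{dini}
Suppose that \(\int_0^1\omega(t)\dd t/t<\infty\), and let \(C\) depend on this integral. Then \(\Theta(h)\le C\sqrt{\log(1/h)}\). For \(x\in\Omega\setminus\{0\}\), Lemma~\ref{shrink} gives \(\Psi(x)\ge c|x|^{1/\sigma}\). Letting \(h\downarrow\Psi(x)\) in the first inclusion of \eqref{outer}, we find
\[
 |Du(x)|^2\le C\,\Psi(x)\exp\Bigl(C\sqrt{\log(1/|x|)}\Bigr).
\]
As \(\Psi(x)\le|x|\,|Du(x)|\) and the base point is arbitrary, it follows that
\[
 |Du(x)-Du(x')|\le C|x-x'|\exp\Bigl(C\sqrt{\log(1/|x-x'|)}\Bigr)
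\]
for all distinct \(x,x'\in\Omega\).
\end{remark}

\begin{thebibliography}{99}

\bibitem{Brenier}
Y.~Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. \textbf{44} (1991), 375--417.

\bibitem{CafW2p}
L.~A. Caffarelli, \emph{Interior \(W^{2,p}\) estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. (2) \textbf{131} (1990), 135--150.

\bibitem{CafMaps}
L.~A. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. \textbf{5} (1992), 99--104.

\bibitem{CafBdry}
L.~A. Caffarelli, \emph{Boundary regularity of maps with convex potentials}, Comm. Pure Appl. Math. \textbf{45} (1992), 1141--1151.

\bibitem{CafBdryII}
L.~A. Caffarelli, \emph{Boundary regularity of maps with convex potentials. II}, Ann. of Math. (2) \textbf{144} (1996), 453--496.

\bibitem{ChenLiWang}
S.~Chen, Y.~Li, and X.~Wang, \emph{Global \(W^{2,p}\) regularity in optimal transport}, arXiv:2607.24666 (2026).

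\bibitem{ChenLiuWang}
S.~Chen, J.~Liu, and X.-J. Wang, \emph{Global regularity for the Monge--Amp\`ere equation with natural boundary condition}, Ann. of Math. (2) \textbf{194} (2021), 745--793.

\bibitem{CFT}
T.~C. Collins, B.~Firester, and F.~Tong, \emph{Optimal regularity of optimal transport and degenerations of convex cones}, arXiv:2609.37847 (2026).

\bibitem{CollinsTong}
T.~C. Collins and F.~Tong, \emph{Boundary regularity of optimal transport maps on convex domains}, Acta Math., to appear; arXiv:2507.05395.

\bibitem{Delanoe}
P.~Delano\"e, \emph{Classical solvability in dimension two of the second boundary-value problem associated with the Monge--Amp\`ere operator}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{8} (1991), 443--457.

\bibitem{Figalli}
A.~Figalli, \emph{The Monge--Amp\`ere equation and its applications}, European Mathematical Society, Z\"urich, 2017.

\bibitem{FM}
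L.~Forzani and D.~Maldonado, \emph{Properties of the solutions to the Monge--Amp\`ere equation}, Nonlinear Anal. \textbf{57} (2004), 815--829.

\bibitem{Gutierrez}
C.~E. Guti\'errez, \emph{The Monge--Amp\`ere equation}, Birkh\"auser, Boston, 2001.

\bibitem{John}
F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, in: Studies and Essays Presented to R.~Courant on his 60th Birthday, Interscience, New York, 1948, 187--204.

\bibitem{Savin}
O.~Savin, \emph{Global \(W^{2,p}\) estimates for the Monge--Amp\`ere equation}, Proc. Amer. Math. Soc. \textbf{141} (2013), 3573--3578.

\bibitem{SavinYu}
O.~Savin and H.~Yu, \emph{Regularity of optimal transport between planar convex domains}, Duke Math. J. \textbf{169} (2020), 1305--1327.

\bibitem{Simon}
L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. (2) \textbf{118} (1983), 525--571.

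\bibitem{Urbas}
J.~Urbas, \emph{On the second boundary value problem for equations of Monge--Amp\`ere type}, J. Reine Angew. Math. \textbf{487} (1997), 115--124.

\bibitem{Villani}
C.~Villani, \emph{Optimal transport. Old and new}, Springer, Berlin, 2009.

\bibitem{Yuan}
Y.~Yuan, \emph{A monotonicity approach to Pogorelov's Hessian estimates for Monge--Amp\`ere equation}, Math. Eng. \textbf{5} (2023), no.~2.

\end{thebibliography}

\end{document}
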